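\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hh}{\tfrac{1}{2}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Euclidean tetrahedra and domes over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $\gamma$ be an {\em integral curve}, that is, a closed polygonal
curve in $\R^3$ whose sides have integer lengths.  A {\em dome} over
$\gamma$ is a compact connected triangulated surface with a piecewise
linear map to $\R^3$ which takes every face to a unit equilateral
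triangle and the boundary to $\gamma$.  As in \cite{gp}, the map need
not be an embedding or an immersion, and the surface may have any
topological type.  Kenyon asked in 2005 whether every integral curve
has a dome.  Glazyrin and Pak \cite{gp} showed that certain unit
rhombi have none, and that every regular polygon has one.  Anan'in and
Korshunov \cite{ak} proved that the curves with an orientable dome
form a set of measure zero.  Convex domes are studied in \cite{mit}.

These negative results depend on transcendence or on genericity.
Glazyrin and Pak expected that few curves with algebraic diagonals
have domes either, and conjectured in particular that the triangle
with sides $(2,2,1)$ has none \cite[Conjecture 5.1]{gp}.  They showed
that a dome over this triangle would give domes over all triangles
with integer sides.  They also conjectured \cite[Section 5]{gp} that
only countably many planar unit rhombi have domes, and that every
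integral curve is cobordant through a dome to a unit rhombus.  Miranda
\cite{mi} disproved the last conjecture for oriented domes.

In this paper we show that the first conjecture is false: {\em every
triangle with integer sides has an orientable dome} (Theorem
\ref{main}).  We prove the second conjecture in a stronger form: the
diagonals of a parallelogram with a dome are algebraic integers, and
this condition is also sufficient when their squares are rational
(Theorem \ref{para}).  We disprove the third without any assumption of
orientability, by an explicit hexagon (Theorem \ref{hexagon}).

The method has a loose parallel in Taylor and Woodward's study \cite{tw}
of the semiclassical limit of $6j$ symbols, which goes back to Ponzano
and Regge \cite{pr}.  There a tetrahedron is specified by its Gram
matrix, an edge is traded for the opposite dihedral angle, and
identities come from chains of tetrahedra which close up in space.  We
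work with tetrahedra built from unit vectors, and record our
identities in a group of paths, in the manner of Conway and Lagarias
\cite{cl}.  The two elementary moves, turning a rhombus about a
diagonal and erecting an apex over a triangle, already appear in
\cite{gp}.

We prove separately that the triangle $(2,2,1)$ has a dome after
dilation by a power of $2$, and after dilation by an odd number.  The
first statement comes from a closed chain of icosahedra (Section
\ref{icos}) and the second from a kite with sides $1,1,2,2$ (Section
\ref{odd}).  Section \ref{comp} combines them.  The obstructions, in
Section \ref{obstr}, come from valuations.  This use of valuations
descends from Monsky \cite{mo}, Connelly, Sabitov and Walz \cite{csw}
and Gaifullin and Gaifullin \cite{gg}, on whose work the examples in
\cite{gp} rest; see also the coloring argument of \cite{ggls}.

\section{The group of paths and its dilations}\label{group}

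Let $X$ be the simplicial complex whose vertices are the points of
$\R^3$, whose edges are the unit segments, and whose faces are the
unit triangles.  Call two edge paths from the origin equivalent if
their difference is the boundary of an integral $2$-chain.  The
equivalence classes form a group $\Gamma$, the product being
translation followed by concatenation.  It is generated by the classes
$t_u$ of unit vectors $u$, with $t_{-u} = t_u^{-1}$, and
\begin{equation}\label{tri}
t_u t_v = t_{u+v} = t_v t_u \qquad \text{if } u,\ v,\ u+v
\text{ are unit vectors.}
\end{equation}
The group $O(3)$ acts on $\Gamma$ by automorphisms.  The endpoint of a
path, its {\em displacement}, defines a homomorphism $\Gamma \to \R^3$
with abelian kernel $H_1(X,\Z)$.

\begin{lemma}\label{surface}
A simple integral curve whose class in $\Gamma$ is trivial has an
orientable dome.
\end{lemma}

\begin{proof}
Write the curve $\gamma$ as the boundary of a sum of oriented unit
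triangles, taken as disjoint copies.  Set aside one copy of each unit
edge of $\gamma$ and glue the other edges in cancelling pairs.  The
result is a compact oriented surface.  Its boundary is one circle,
since the vertices of $\gamma$ are distinct, and we keep the component
containing it.  To obtain a simplicial complex, replace each interior
edge $PQ$ by a path of three edges mapped to $P,Q,P,Q$.  Then replace
each face by the cone over its boundary, with apex mapped to the
fourth vertex of a regular tetrahedron.
\end{proof}

An equilateral triangle of side $n$ is tiled by unit triangles, so
dilation by $n$ defines an endomorphism $t_u \mapsto t_u^n$ of
$\Gamma$.  For a subring $R \subset \Q$, let $\Gamma_R$ be the direct
limit of $\Gamma$ under the dilations by positive integers invertible
in $R$.  It is generated by one-parameter groups $t_u^r$, $r \in R$.
An identity holds in $\Gamma_R$ if and only if it holds in $\Gamma =
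\Gamma_\Z$ after all exponents are multiplied by some such integer.
An identity in $\Gamma_R$ remains true when all exponents are
multiplied by the same element of $R$; we call this {\em scaling}.

The kernel $H_R$ of the displacement $\Gamma_R \to \R^3$ is abelian,
and we write it additively.  Conjugation by $g \in \Gamma_R$ acts on
$H_R$ as a translation, which depends only on the displacement $x$ of
$g$ and is denoted $\tau_x$ or $\tau_g$.  Commutators $[g,h] =
ghg^{-1}h^{-1}$ lie in $H_R$ and satisfy
\begin{equation}\label{cocycle}
[h,g] = -[g,h], \qquad [g,hh'] = [g,h] + \tau_h [g,h'].
\end{equation}
The element $c(u,v) = [t_u,t_v]$ is the class of a planar rhombus.  A
{\em period} of the pair $(u,v)$ is a vector $x$ such that $\tau_x$
fixes $c(u,v)$.  We say that a triangle with side lengths $(p,q,r)$ in
$R$ {\em bounds over $R$} if its class in $\Gamma_R$ is trivial.

\section{Euclidean Tetrahedra}\label{facts}

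Here we collect the elementary facts used later.  The {\em height} of
a unit vector $v$ over a unit vector $u$ is $\ell = 2\ip{u}{v}$.  It
determines the pair up to $O(3)$.  Let $v^*$ denote the image of $v$
under the half-turn about $u$.  For $0 < m \in R$ define subsets of
$(-2,2)$ by
\begin{align*}
\cC(m) &= \{ \ell : [t_u,t_v^m] = 0 \}, \\
\cL(m) &= \{ \ell \in \cC(m) : m\ell \in R,\ \
t_v^m t_{v^*}^m = t_u^{m\ell} \},
\end{align*}
and for a positive integer $m$ put $\cT(m) = \{ \ell : m\,c(u,v) = 0
\}$.  By scaling, if $\ell \in \cC(m)$ then $t_u^r$ commutes with
$t_v^{ms}$ for all $r,s \in R$.  In particular $\cC(m)$ is unchanged
when $m$ is multiplied by a positive unit of $R$.

Call two heights $\ell_1,\ell_2$ {\em admissible} if $|\ell_1 +
\ell_2| < 2$ and $\ell_1^2 + \ell_1\ell_2 + \ell_2^2 \leq 3$.  Call a
subset of $(-2,2)$ {\em additive} if it is the intersection of
$(-2,2)$ with a subgroup of $\R$ containing $1$.

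\begin{theorem}\label{misc}
The following hold for every subring $R \subset \Q$.
\begin{enumerate}
\item\label{split} If $\ell_1,\ell_2$ are admissible, every unit
vector of height $\ell_1 + \ell_2$ is a sum of unit vectors of heights
$\ell_1$ and $\ell_2$.

\item\label{closed} A symmetric subset of $(-2,2)$ which contains $1$
and is closed under sums of admissible pairs is additive.

\item\label{add} The sets $\cC(m),\cL(m),\cT(m)$ are additive.  In
particular $t_u$ and $t_v$ commute if $u \perp v$.

\item\label{hinge} If $w = v' - v$ is a unit vector of height $0$ or
$\pm 1$ over $u$, then $c(u,v') = c(u,v)$ and $w$ is a period of
$(u,v)$.  Hence, if $\ell^2 \leq 3$, the rotation about $u$ through
the angle $\theta$ given by
\begin{equation}\label{angle}
2 - 2\cos\theta = \frac{4}{4 - \ell^2}
\end{equation}
fixes $c(u,v)$, as does the rotation about $v$ through $\theta$.

\item\label{period} The periods of $(u,v)$ form an $R$-module,
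invariant under every rotation which fixes $c(u,v)$.  If $v$ is a
period, then $[t_u,t_v^m] = m\,c(u,v)$ for $m \in \Z$.

\item\label{iso} The triangle $(p,p,q)$ bounds if and only if $t_v^p
t_{v^*}^p = t_u^q$ for $v$ of height $q/p$.  In that case $t_v^p$
commutes with $t_u^q$.  If moreover $q$ is a unit of $R$, then $q/p
\in \cL(p)$.

\item\label{apex} Suppose $k \in R$ exceeds the circumradius of
$(p,q,r)$.  If three of the triangles $(p,q,r)$, $(k,k,p)$, $(k,k,q)$,
$(k,k,r)$ bound, so does the fourth.  In particular, if $(p,p,q)$
bounds and $2/3 \leq q/p \leq 3/2$, then $(q,q,p)$ bounds.
\end{enumerate}
\end{theorem}

\begin{proof}
\eqref{split} Unit vectors $u,v_1,v_2$ with the given heights and
$\ip{v_1}{v_2} = -\hh$ exist, because the Gram determinant is
$\frac14(3 - \ell_1^2 - \ell_1\ell_2 - \ell_2^2)$.  Rotate them about
$u$.

\eqref{closed} The pair $\ell,-1$ is admissible for $-1 < \ell < 2$,
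so membership in the set depends only on $\ell$ modulo $1$.  Any two
representatives in $[-\hh,\hh]$ are admissible.

\eqref{add} The three sets are symmetric and contain $1$ by
\eqref{tri}.  Write $v = v_1 + v_2$ as in \eqref{split}, so that
$t_v^m = t_{v_1}^m t_{v_2}^m$.  Closure under admissible sums follows
from \eqref{cocycle} and
\begin{equation}\label{nest}
t_v^m t_{v^*}^m = t_{v_1}^m \,( t_{v_2}^m t_{v_2^*}^m )\, t_{v_1^*}^m .
\end{equation}

\eqref{hinge} Apply \eqref{cocycle} to $t_{v'} = t_v t_w = t_w t_v$.
The angle \eqref{angle} is the one for which $v$ moves by a unit
vector, and that vector is orthogonal to $u$.

\eqref{period} Let $x$ be a period and $n$ a positive integer
invertible in $R$.  By scaling, $\tau_{x/n}$ fixes
$[t_u^{1/n},t_v^{1/n}]$.  Since $c(u,v)$ is a sum of $n^2$ translates
of this element, $x/n$ is a period.  The other assertions are
immediate.

\eqref{iso} The half-turn about $u$ gives $t_{v^*}^p t_v^p = t_u^q$ as
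well, whence the commutation.  For the last claim, scale by $1/q$.

\eqref{apex} The four triangles are the faces of a tetrahedron.  For
the last claim take the base $(q,q,p)$ and $k = p$.
\end{proof}

\section{Icosahedral and Octagonal Identities}\label{icos}

In this section $R = \Z[\hh]$.  Let $e_1,e_2,e_3$ be the standard
basis of $\R^3$, let $\Pi$ be the plane orthogonal to $(1,1,1)$, and
let $\sigma$ be the reflection in $\Pi$.

\begin{theorem}\label{even}
In $\Gamma_{\Z[1/2]}$,
\begin{enumerate}
\item\label{icoid} (Icosahedral identity) the element
$t_{e_1}t_{e_2}t_{e_3}^{-2}$ is fixed by $\sigma$;
\item\label{octid} (Octagonal identity) the triangle $(3,3,2)$ bounds;
\item\label{two} the triangle $(2,2,1)$ bounds.
\end{enumerate}
\end{theorem}

The proof uses three lemmas.  Let $\phi = (1 + \sqrt5)/2$.  Let $\Phi$
consist of the vectors $\pm e_j$ and the cyclic permutations of
$\hh(\pm 1, \pm\phi, \pm\phi^{-1})$.  These are the thirty edge
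vectors of a unit icosahedron.  Its symmetry group, of order $120$, is
transitive on $\Phi$ and contains the half-turn about each element of
$\Phi$.  An {\em icosahedral system} is an image of $\Phi$ under
$O(3)$.

\begin{lemma}\label{lift}
For each icosahedral system $\Psi$ there is a unique homomorphism
$F_\Psi$ from the $R$-span of $\Psi$ to $\Gamma_R$ with $F_\Psi(ru) =
t_u^r$ for $u \in \Psi$, $r \in R$.
\end{lemma}

\begin{proof}
Take $\Psi = \Phi$.  The heights between non-parallel vectors are $0,
\pm1, \pm\phi, \pm\phi^{-1}$.  Call two vectors {\em linked} if the
height is $\phi$ or $\phi^{-1}$.  The vectors linked to $e_1$ are
\[ x_{st} = \hh(\phi^{-1}, s, t\phi), \qquad
y_{st} = \hh(\phi, s\phi^{-1}, t), \qquad s,t = \pm 1 . \]
The differences
\[ x_{+t} - x_{-t} = e_2, \quad y_{s+} - y_{s-} = e_3, \quad
y_{st} - x_{-s,t} = \hh(1, s\phi, -t\phi^{-1}) \]
connect all eight.  By Theorem \ref{misc} \eqref{hinge}, $c(e_1,v)$ is
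the same for all $v$ linked to $e_1$, and these differences are
periods.  So is $e_1$, which is the sum of two of them.

By symmetry, for any linked pair the element $c(u,v) = c_u$ depends
only on $u$, and $u$ is a period.  Moreover $c_u = -c_v$.  The vectors
$e_1,x_{++},y_{++}$ are pairwise linked, so $2c_u = 0$ for $u = e_1$,
and therefore for all $u$.  Thus $[t_v,t_u^2] = 0$.  Since $2$ is a
unit, $c(u,v) = 0$.  It follows that the $t_u$, $u \in \Phi$, generate
an abelian group, which we write additively for the rest of the proof.

The surface of the icosahedron is simply connected.  By \eqref{tri},
there is therefore a function $f$ on its vertices with $t_{p-q} = f(p)
- f(q)$ for every edge.  Opposite edges are parallel, so $f(p) +
f(-p)$ is constant.  Six pairwise non-opposite vertices are linearly
independent over $\Q$.  Hence an integer relation $\sum n_p p = 0$
with $\sum n_p = 0$ has $n_p = n_{-p}$, and so $\sum n_p f(p) = 0$.
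This defines $F_\Phi$ on the $\Z$-span, and scaling extends it to the
$R$-span.
\end{proof}

For $u \in \Psi$ put $g(\Psi,u) = F_\Psi(\phi u)$.  Then $S g(\Psi,u)
= g(S\Psi,Su)$ for $S \in O(3)$.  Let $\alpha = \arccos(1/\sqrt5)$.

\begin{lemma}\label{moves}
Let $g = g(\Psi,u)$.
\begin{enumerate}
\item\label{turn} The rotation about $u$ through $\alpha$ fixes $g$.
\item\label{flip} Let $u_1 \in \Psi$ have height $-1$ over $u$, and
let $h$ be the half-turn about $\phi u + u_1$.  Then $\ip{u}{hu} =
1/4$ and $hg = g\, t_{u_1} t_{hu_1}^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\phi e_1 = y_{++} + y_{--} = y_{-+} + y_{+-}$, and a rotation
through $\alpha$ about $e_1$ carries the first decomposition to the
second.  This proves \eqref{turn}.

There are $120$ pairs $(u,u_1)$ as in \eqref{flip}.  None lies in a
mirror of the icosahedron, so they form one orbit of the symmetry
group.  Consider the vectors
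\[ a = \hh(1,-\phi,\phi^{-1}), \quad a' = \hh(\phi^{-1},1,-\phi),
\quad a'' = \hh(-\phi,\phi^{-1},1) \]
of $\Phi \cap \Pi$, whose sum is zero.  They satisfy
\begin{equation}\label{green}
\phi a + a'' = (0,-1,1), \qquad \phi a' + a = (1,0,-1).
\end{equation}
So $b = \phi u + u_1$ is always the sum of two orthogonal vectors of
$\Psi$.  These are exchanged by $h$, which therefore fixes $F_\Psi(b)
= g\,t_{u_1}$.  Finally $|b|^2 = 2$ and $\ip{b}{u} = \sqrt5/2$ give
$\ip{u}{hu} = 1/4$.
\end{proof}

We now prove the icosahedral identity.  The unit vector $v = \hh(a +
a' + (1,1,1))$ satisfies $\ip{v}{a} = \ip{v}{a'} = 1/4$, while
$\ip{a}{a'} = -1/2$.  By the law of cosines, the spherical triangle
$a,v,a'$ has angles $\alpha,2\alpha,\alpha$.  Let $\Psi$ be either
$\Phi$ or $\sigma\Phi$.  Both contain the hexagon $\{\pm a,\pm a',\pm
a''\}$.  Carry $\Psi$, with this hexagon and the marked vector $a$,
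through five rotations in succession:
\begin{itemize}
\item about $a$ through $\pm\alpha$, bringing the hexagon into the
plane of $a,v$;
\item a half-turn as in Lemma \ref{moves} \eqref{flip}, with $u_1$ in
the hexagon, taking $a$ to $v$;
\item about $v$ through $\pm 2\alpha$, bringing the hexagon into the
plane of $v,a'$;
\item a half-turn of the same kind, taking $v$ to $a'$;
\item about $a'$ through $\pm\alpha$, bringing the hexagon back into
$\Pi$.
\end{itemize}
The composite $S$ is a rotation with $Sa = a'$ and $S\Pi = \Pi$.  So
it is the cyclic permutation of the coordinates, possibly followed by
the half-turn about $a'$.  In either case $S\Psi = \Psi$.  By Lemma
\ref{moves},
\[ g(\Psi,a') = S g(\Psi,a) = g(\Psi,a)\, w , \]
where $w$ is a product of four generators taken from the successive
positions of the hexagon.  In particular $w$ is the same for both
choices of $\Psi$.  Hence $F_\Phi$ and $F_{\sigma\Phi}$ agree on
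$\phi(a' - a)$.  They also agree on $a$ and $a''$, and \eqref{green}
gives
\[ (1,1,-2) = \phi(a' - a) + a - a'' . \]
Therefore $\sigma F_\Phi(1,1,-2) = F_{\sigma\Phi}(1,1,-2) =
F_\Phi(1,1,-2)$, which is Theorem \ref{even} \eqref{icoid}.

Next identify the plane spanned by $(e_1 + e_2)/\sqrt2$ and $e_3$ with
$\C$, these vectors becoming $1$ and $i$.  Let $\zeta = e^{\pi i/4}$.
Since $\zeta - e_1 = e_2 - \bar\zeta$ is a unit vector, \eqref{tri}
gives $t_{e_1}t_{e_2} = t_\zeta t_{\bar\zeta}$.  Put
\[ x = \sqrt2 - 2i, \qquad y = x/\bar x = (-1 - 2\sqrt2\, i)/3 , \]
and let $Y$ be the rotation of $\R^3$ which multiplies $\C$ by $y$.
On $\C$, the reflection $\sigma$ is complex conjugation followed by
$Y$.  So the icosahedral identity and its rotations through $\zeta^k$
read
\begin{equation}\label{planar}
t_{\zeta^{k+1}}\, t_{\zeta^{k-1}}\, t_{\zeta^{k+2}}^{-2} =
Y \bigl( t_{\zeta^{k-1}}\, t_{\zeta^{k+1}}\, t_{\zeta^{k+2}}^{2} \bigr).
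\end{equation}
The two words here have displacements $\zeta^k x$ and $\zeta^k \bar x$.

\begin{lemma}\label{octagon}
The elements $t_{\zeta^k}$ commute in $\Gamma_R$.
\end{lemma}

\begin{proof}
For $\ell = \sqrt2$ the angle \eqref{angle} is $\pi/2$.  Applying
Theorem \ref{misc} \eqref{hinge} twice shows that
$c(\zeta^k,\zeta^{k+1}) = c(\zeta^k,\zeta^{k-1})$, and that this
element is fixed by translation through $\zeta^{k+1} - \zeta^{k-1} =
\sqrt2\,\zeta^{k+2}$.  So all the elements $c(i^j, \zeta^{\pm1} i^j)$
have a common value $c$.  Since $\sqrt2$ is a unit of $R[\zeta]$,
Theorem \ref{misc} \eqref{period} shows that $c$ is fixed by all
translations in $R[\zeta]$.

By \eqref{cocycle}, the commutator of two words in the $t_{\zeta^k}$,
with displacements $p$ and $q$, is therefore $\beta(p,q)\,c$, where
\[ \beta(p,q) = \sqrt2\,\bigl( \ip{p_0}{q_1} - \ip{q_0}{p_1} \bigr) \]
and $p = p_0 + p_1$, $q = q_0 + q_1$ are the decompositions in $\Z[i]
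\oplus \zeta\Z[i]$.  One computes
\[ \beta(x,\zeta x) = \beta(\bar x,\zeta\bar x) = 2, \qquad
\beta(x,ix) = -8, \qquad \beta(\bar x,i\bar x) = 8 . \]
Taking commutators of the identities \eqref{planar} gives $2c = 2Yc$
and $-8c = 8Yc$.  Hence $[t_1,t_\zeta^{16}] = 16c = 0$, and $c = 0$
because $16$ is a unit.
\end{proof}

Finally we complete the proof of Theorem \ref{even}.  By Lemma
\ref{octagon} there is a homomorphism $F: R[\zeta] \to \Gamma_R$ with
$F(r\zeta^k) = t_{\zeta^k}^r$.  By \eqref{planar} and scaling, $F(px)
= YF(p\bar x)$ for all $p \in R[\zeta]$.  The choice $p = x/2$ gives
$F(3y) = YF(3) = t_y^3$.  By complex conjugation $F(3\bar y) = t_{\bar
y}^3$.  Thus
\[ t_y^3\, t_{\bar y}^3 = F(-2) = t_1^{-2}, \]
which is \eqref{octid}.

By Theorem \ref{misc} \eqref{apex}, the triangle $(2,2,3)$ bounds as
well.  Let $v$ have height $3/2$ over $u$, and write $v = v_1 + v_2$
with heights $1/2$ and $1$.  The element $t_u^3$ commutes with $t_v^2$
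and with $t_{v_2}$, hence with $t_{v_1}^2$.  By \eqref{nest},
\[ t_u^9 = t_v^6\, t_{v^*}^6 = t_{v_1}^6\, t_u^6\, t_{v_1^*}^6 =
t_u^6\, t_{v_1}^6\, t_{v_1^*}^6 , \]
so $(6,6,3)$ bounds.  Now apply Theorem \ref{misc} \eqref{apex} twice
with $k = 6$.  The base $(3,3,2)$ shows that $(6,6,2)$ bounds.  As
$(6,6,4)$ bounds by scaling, the base $(4,4,2)$ bounds too.  Scaling
by $1/2$ gives \eqref{two}. \qed

\begin{corollary}\label{rational}
Every triangle with rational sides bounds over $\Q$.
\end{corollary}

\begin{proof}
Over $\Q$, a rational number $\ell \in (0,2)$ lies in the additive set
$\cL(1)$ if and only if $(1,1,\ell)$ bounds.  This set contains $1/2$.
If it contains $1/q$ with $q \geq 2$, then it contains $(q+1)/q$,
hence $q/(q+1)$ by Theorem \ref{misc} \eqref{apex}, and hence
$1/(q+1)$.  So all rational isosceles triangles bound.  Now use
Theorem \ref{misc} \eqref{apex} with $k$ large.
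\end{proof}

\section{Dilation by an odd number}\label{odd}

In this section $R = \Z_{(2)}$, the ring of fractions with odd
denominator.

\begin{theorem}\label{oddthm}
The triangle $(2,2,1)$ bounds over $\Z_{(2)}$.
\end{theorem}

Write $\R^3 = \C \oplus \R\nu$, with $\nu$ a unit normal.  Let
\[ z = (5 + 12i)/13 \]
and let $Z$ be the rotation about $\nu$ which multiplies $\C$ by $z$.
By Corollary \ref{rational} for the triangle $(5,12,13)$, there is a
power $N$ of $2$ such that
\begin{equation}\label{pyth}
t_{(5x + 12y)/13}^{N} = t_x^{5N/13}\, t_y^{12N/13}
\end{equation}
in $\Gamma_R$ for all orthonormal pairs $x,y$.  We will remove the
factor $N$ at the cost of replacing $z$ by a power.  Put $M = 8N^2$.

\subsection{Commutators}

\begin{lemma}\label{torsion}
Every $\ell \in (-2,2) \cap \Z[\sqrt3,1/13]$ lies in both $\cC(M)$ and
$\cT(M)$.
\end{lemma}

\begin{proof}
We begin with $\ell = \sqrt3$.  Let $\omega = e^{2\pi i/3}$.  Each of
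$t_1,t_{i\omega}$ commutes with each of $t_\omega,t_i$.  The vectors
$1 + \omega$ and $i + i\omega$ are orthonormal, so
\[ 0 = [t_1t_\omega,\, t_{i\omega}t_i] = c(1,i\omega) + c(\omega,i). \]
The element $c = c(1,i\omega) = c(i,\omega)$ therefore commutes with
all four generators.  Since $t_z$ commutes with $t_{\omega z}$,
equation \eqref{pyth} gives
\[ 0 = [\,t_1^{5N} t_i^{12N},\ t_\omega^{5N} t_{i\omega}^{12N}\,] =
120N^2 c . \]
Thus $\sqrt3 \in \cC(120N^2) = \cC(M)$, and $Mc = [t_i,t_\omega^M] =
0$.

Suppose $x$ has height $\ell \in \cC(M)$ over $u$.  Taking $y$
orthogonal to $x$ and $u$ in \eqref{pyth} shows that $5\ell/13 \in
\cC(M)$.  The assertion about $\cC(M)$ follows by additivity.

For $\cT(M)$ it suffices, again by additivity, to treat $\ell =
2\lambda$ with $\lambda = 13^{-j}$ or $13^{-j}\sqrt3$, $j \geq 1$.
Let $v$ have height $\ell$ over $u$.  Theorem \ref{misc} \eqref{hinge}
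provides a period $w$ of $(u,v)$ with $\ip{w}{v} = -\hh$.  It also
provides a rotation $\rho$ about $v$, through the angle \eqref{angle},
which fixes $c(u,v)$.  We have
\[ (1 - \lambda^2)(\rho + \rho^{-1} - 2)w + w = \ip{w}{v}\,v = -\hh v . \]
Since $\lambda^2 \in R$, Theorem \ref{misc} \eqref{period} shows that
$v$ is a period.  Hence $M c(u,v) = [t_u,t_v^M] = 0$.
\end{proof}

\subsection{The kite identity}

Let $U$ be the group of elements of modulus one in
$\Z[i,\sqrt3,1/13]$.  It contains $i$, $z$ and
\[ \epsilon_\pm = (-2 + 3i)(1 \pm 2\sqrt3\, i)/13 . \]
For $u \in U$ define unit vectors
\[ p(u) = \hh(u + \sqrt3\,\nu), \qquad
a_\pm(u) = \tfrac14\bigl( (1 \pm 2\sqrt3\,i)u + \sqrt3\,\nu \bigr). \]
They satisfy
\[ p(u) = a_+(u) + a_-(u), \quad a_\pm(zu) = a_\pm(u) + \epsilon_\pm u,
\quad u = p(u) - p(-u) . \]
From \eqref{tri} we obtain
\begin{align}
t_{p(zu)} &= t_{\epsilon_+u}\, t_{p(u)}\, t_{\epsilon_-u}, \label{kite1} \\
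t_{zu} &= t_{\epsilon_+u}\, t_{p(u)}\, t_{\epsilon_-u}^2\,
t_{p(-u)}^{-1}\, t_{\epsilon_+u} . \label{kite2}
\end{align}

Let $\Sigma = U \cup p(U)$, and let $\Lambda \subset \R^3$ be its
$R$-span, a finitely generated $R$-module.  Define three subgroups of
$\Gamma_R$, each invariant under $Z$:
\begin{itemize}
\item $\cN$ is generated by the $\Lambda$-translates of the
commutators $[t_x^r,t_y^s]$, with $x \in U$, $y \in \Sigma$, $r,s \in
R$;
\item $B$ is generated by $\cN$ and the $t_x^r$, with $x \in U$, $r
\in R$;
\item $C$ is generated by the $t_x^{Mr}$, with $x \in U$, $r \in R$.
\end{itemize}
The quotient $B/\cN$ is abelian.  Moving $t_{\epsilon_-u}^2$ past
$t_{p(u)}$ in \eqref{kite2} gives the kite with sides $1,1,2,2$,
\begin{equation}\label{kite}
t_{zu} \equiv t_u\, t_{\epsilon_+u}^2\, t_{\epsilon_-u}^2 \pmod{\cN},
\end{equation}
and the same congruence holds after scaling.

\begin{lemma}\label{finite}
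The group $C$ is central in $B$, and $M\cN = 0$.  Some positive power
of $Z$ acts trivially on both $\cN$ and $B/\cN C$.
\end{lemma}

\begin{proof}
The height of $y \in \Sigma$ over $x \in U$ lies in $\Z[\sqrt3,1/13]$.
By Lemma \ref{torsion} and scaling, $M\cN = 0$, and $t_x^r$ commutes
with $t_y^s$ whenever $r$ or $s$ lies in $MR$.  So $[t_x^r,t_y^s]$ is
fixed by $M$ times the $R$-span of $U$ and one vector $p(u)$, where we
take $p(u) = y$ if $y \notin U$.  That span contains $2\Lambda$.  It
follows that $C$ is central in $B$, and that $\cN$ is a module over
the ring $(\Z/M)[\Lambda/2M\Lambda]$.  As $\Lambda/2M\Lambda$ is a
finite $2$-group, the ideal $J$ of this ring generated by $2$ and the
elements $\tau_\lambda - 1$ is nilpotent.

We work modulo $J\cN$.  By \eqref{cocycle}, the quotient $\cN/J\cN$ is
generated by the $c(x,y)$ with $x \in U$, $y \in \Sigma$.  For fixed
$y \in \Sigma$, the map $g \mapsto [g,t_y]$ is a homomorphism $B \to
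\cN/J\cN$ which vanishes on $\cN$.  So \eqref{kite} gives
\[ c(zx,y) \equiv c(x,y). \]
By antisymmetry, $c(x,zy) \equiv c(x,y)$ for $y \in U$.  By
\eqref{kite1},
\[ c(x,p(zu)) \equiv c(x,p(u)) + c(x,\epsilon_+u) + c(x,\epsilon_-u). \]
The last two terms are unchanged when $u$ is replaced by $zu$, so
$c(x,p(z^2u)) \equiv c(x,p(u))$.  Thus $Z^2$ acts trivially on
$\cN/J\cN$.

Choose an even $n > 0$ such that $Z^n$ acts trivially on
$\Lambda/2M\Lambda$.  Then $Z^n - 1$ is a module endomorphism of $\cN$
with image in $J\cN$, so it is nilpotent.  The abelian group $B/\cN C$
is killed by $M$, and by \eqref{kite} the operator $Z - 1$ maps it
into its subgroup of squares.  So $Z - 1$ is nilpotent there.  To
finish, note that a unipotent automorphism of an abelian group killed
by $M$ has finite order, by the binomial theorem.
\end{proof}

\subsection{Right triangles with odd hypotenuse}

\begin{lemma}\label{right}
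There is a positive integer $d$ with the following property.  If $v =
a + bi$ is a positive power of $z^d$, then $t_v = t_1^a t_i^b$ in
$\Gamma_R$.
\end{lemma}

\begin{proof}
Let $Z^n$ be the power given by Lemma \ref{finite}.  Then $t_{z^n} =
t_1 \kappa \xi$ with $\kappa \in \cN$, $\xi \in C$.  By induction,
\[ t_{z^{nm}} = t_1\, \kappa^m \prod_{j=0}^{m-1} Z^{nj}\xi . \]
After replacing $n$ by $nM$ we may therefore assume that $\kappa$ is
trivial.

Write $C$ additively.  It is an $R[i]$-module, on which $R$ acts by
scaling and $i$ by the quarter-turn about $\nu$.  By \eqref{pyth}, $Z$
acts on $C$ as the scalar $z$.  Let $\xi_0 = t_1^M$.  Raising $t_{z^n}
= t_1\xi$ to the power $M$ gives
\[ M\xi = (z^n - 1)\,\xi_0 . \]
We have $z \equiv 1$ modulo $4R[i]$.  So if $m$ is a multiple of $M$,
then $\mu = \sum_{j<m} z^{nj}$ is divisible by $M$ in $R[i]$, and
$\mu\xi \in R[i]\,\xi_0$.  Consequently $t_{z^{nm}} = t_1 \cdot
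(\mu\xi)$ has the form $t_1^a t_i^b$.  The exponents are determined by
the displacement.  Take $d = nM$.
\end{proof}

We can now prove Theorem \ref{oddthm}.  Since $z$ is not a root of
unity, we may choose $v$ in Lemma \ref{right} with $2/3 \leq 2a \leq
3/2$.  Since $v \equiv 1$ modulo $4R[i]$, the number $a$ is a unit of
$R$.  The lemma and its complex conjugate give $t_v t_{\bar v} =
t_1^{2a}$, so $(1,1,2a)$ bounds.  By Theorem \ref{misc} \eqref{apex}
so does $(2a,2a,1)$, and by scaling so does $(2,2,1/a)$.  By Theorem
\ref{misc} \eqref{iso}, $1/(2a) \in \cL(2)$.  This fraction has even
denominator, so together with $1$ it generates a group containing
$1/2$.  Hence $1/2 \in \cL(2)$. \qed

\section{Domes over integer triangles}\label{comp}

\begin{theorem}\label{main}
Every triangle with integer sides has an orientable dome.  In
particular, the triangle $(2,2,1)$ has one.
\end{theorem}

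\begin{proof}
We work over $\Z$.  By Theorems \ref{even} and \ref{oddthm}, the
triangle $(2n,2n,n)$ bounds for some power $n$ of $2$ and for some odd
$n$.

Fix $u$, and choose unit vectors $y$ of height $1$ and $w$ of height
$0$ with $\ip{y}{w} = 1/4$.  Then $v = \hh y - w$ is a unit vector of
height $1/2$.  For both values of $n$ we have $t_v^{2n} = t_y^n
t_w^{-2n}$, and this element commutes with $t_u$.  The two values are
coprime, so $t_v^2$ commutes with $t_u$.  The identity $t_v^{2n}
t_{v^*}^{2n} = t_u^n$ can now be written
\[ (t_{v^*}^2)^n = (t_v^{-2}\,t_u)^n . \]
Using coprimality again, $t_{v^*}^2 = t_v^{-2} t_u$.  So $(2,2,1)$
bounds.

The remaining step is a version of \cite[Proposition 5.3]{gp}.
Suppose $(k,k,1)$ bounds, with $k \geq 2$.  Then $1/k \in \cL(k)$, so
by additivity $(k,k,j)$ bounds for all integers $0 < j < 2k$.  The
circumradius of $(k+1,k+1,1)$ is less than $k$, so this triangle
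bounds by Theorem \ref{misc} \eqref{apex}.  By induction all isosceles
integer triangles bound.  The general case follows from Theorem
\ref{misc} \eqref{apex} with $k$ large.  Lemma \ref{surface} provides
the dome.
\end{proof}

Replacing each face by a dome, we obtain the following.

\begin{corollary}
An integral curve has a dome if and only if it bounds a surface made
of triangles with integer sides.
\end{corollary}

\section{A non-archimedean invariant of curves}\label{obstr}

In this section domes may be non-orientable and may have several
boundary components.

\subsection{Construction}

Let $K \subset \C$ be a finitely generated field which contains $i$
and the coordinates of all vertices under consideration.  Fix a
discrete valuation of $K$, with valuation ring $O$.  Every discrete
valuation of a subfield extends to such a valuation.  Call $x \in K^3$
{\em finite} if $x_1^2 + x_2^2 + x_3^2 \in O$.  Identify $x$ with the
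matrix
\[ \begin{pmatrix} x_3 & x_1 - ix_2 \\ x_1 + ix_2 & -x_3
\end{pmatrix}, \]
so that $xy + yx$ is the scalar $2\sum x_jy_j$.

The homothety classes of $O$-lattices in $K^2$ are the vertices of a
tree.  The vertices on the path between two lattices $L,L'$ are the
classes of $L + aL'$, $a \in K^\times$ \cite[Chapter II, \S 1]{se}.
So the lattices $L$ with $xL \subset L$ span a connected, possibly
empty, subtree $T(x)$.

\begin{lemma}\label{tree}
$T(x)$ is non-empty if and only if $x$ is finite.  For finite $x,y$,
the trees $T(x),T(y)$ meet if and only if $x + y$ is finite.
\end{lemma}

\begin{proof}
A matrix which preserves a lattice has determinant in $O$.
Conversely, if $x,y,x+y$ are finite then $O + Ox + Oy + Oxy$ is a
ring, and it preserves the lattice which it generates from $O^2$.  The
first assertion is the case $y = 0$.
\end{proof}

Fix an edge $e$ of the tree, and call the two components of its
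complement left and right.  The vectors $x$ with $e \subset T(x)$ form
an additive group $W$ of finite vectors.  For a unit vector $u \notin
W$, the tree $T(u)$ lies entirely on one side of $e$.  Fix a coset $A$
of $W$.  For a unit segment $PQ$, let $I_A(PQ) \in \Z/2$ be the number
of its endpoints in $A$ if $T(Q - P)$ lies on the left, and $0$
otherwise.  For a union of integral curves, let $I_A$ be the sum over
its unit segments.

\subsection{Invariance}

\begin{theorem}\label{inv}
$I_A$ vanishes on the boundary of every dome with vertices in $K^3$.
\end{theorem}

\begin{proof}
It suffices to treat one unit triangle.  By Lemma \ref{tree}, the
trees of its three sides have a common vertex.  If that vertex is on
the right, each side contributes $0$.  If it is on the left, each side
either has its tree on the left or has its direction in $W$.  In both
cases it contributes the number of its endpoints in $A$, modulo $2$.
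The sum counts each vertex twice.
\end{proof}

Along a straight side the contributions telescope.  So $I_A$ counts,
modulo $2$, the corners in $A$ at which exactly one of the two unit
directions has its tree on the left.

\subsection{Parallelograms and a hexagon}

\begin{theorem}\label{para}
If a parallelogram with integer sides has a dome, then the lengths of
its diagonals are algebraic integers.  In particular, up to congruence
only countably many planar unit rhombi have domes.  If the squared
diagonals are rational, then a dome exists if and only if they are
integers.
\end{theorem}

\begin{proof}
Let the corners be $0$, $pu$, $pu + qv$, $qv$, where $u,v$ are unit
vectors and $p,q$ are positive integers.  The squared diagonals are
$p^2 + q^2 \pm pq\ell$, where $\ell$ is the height of $v$ over $u$.

Suppose that there is a dome and that $pq\ell$ is not an algebraic
integer.  Choose the valuation so that $pq\ell \notin O$.  Then $pu +
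qv$ is not finite, so $T(pu)$ and $T(qv)$ are disjoint.  Let $e$
separate them.  It also separates their subtrees $T(u)$ and $T(v)$.
The only corner in $W$ is $0$, so $I_W = 1$.  This contradicts Theorem
\ref{inv}.

Conversely, the set of heights for which $t_u^p$ commutes with $t_v^q$
in $\Gamma$ is additive, by the proof of Theorem \ref{misc}
\eqref{add}.  By Lemma \ref{surface}, it is enough to show that this
set contains $1/(pq)$.  Choose unit vectors $y$ of height $1/p$ and
$w$ of height $0$ with $\ip{y}{w} = 1/(2q)$.  Then $v = y/q - w$ is a
unit vector of height $1/(pq)$.  The triangles $(p,p,1)$ and $(q,q,1)$
bound over $\Z$.  So $t_y^p$ commutes with $t_u$, and hence, by the
isometry exchanging $y$ and $u$, $t_y$ commutes with $t_u^p$.
Moreover $t_v^q = t_y t_w^{-q}$, which therefore commutes with
$t_u^p$.
\end{proof}

For example, the rhombus spanned by $(1,0,0)$ and $(3/5,4/5,0)$ has no
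dome, since one of its squared diagonals is $16/5$.

\begin{theorem}\label{hexagon}
Let $u,v$ be unit vectors with $\ip{u}{v} = 1/3$.  Let $\gamma$ be the
hexagon with corners
\[ 0,\quad 2u,\quad 2u + v,\quad u + v,\quad u + 2v,\quad 2v . \]
There is no unit rhombus $\rho$, planar or not, such that $\gamma \cup
\rho$ bounds a dome.
\end{theorem}

\begin{proof}
Suppose there is such a dome, and extend the $3$-adic valuation to its
field $K$.  The trees $T(u),T(v)$ are disjoint; let $e$ separate them.
The difference of two corners is a non-zero vector $ju + kv$ with
$|j|,|k| \leq 2$.  If $jk \neq 0$, it is not finite.  Otherwise it is
a multiple of $u$ or $v$ by a unit of $O$.  In neither case does it
lie in $W$.  So the corners lie in six different cosets $A$, each with
$I_A(\gamma) = 1$.  At least one of these cosets contains no vertex of
$\rho$, and for it $I_A(\gamma \cup \rho) = 1$.  This contradicts
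Theorem \ref{inv}.
\end{proof}

\section{Remarks on the general problem}

\subsection{Size and genus}

The proof of Theorem \ref{main} is homological, and Lemma \ref{finite}
makes essential use of the commutativity of $H_R$.  We have not
estimated the number of faces or the genus of the resulting dome.  We
do not know whether the triangle $(2,2,1)$ has a dome which is a disk,
or one which is embedded.

\subsection{Irrational diagonals}

By Theorem \ref{misc} \eqref{add}, the squared diagonals of the planar
unit rhombi with an orientable dome are the elements in $(0,4)$ of an
additive group.  By Theorem \ref{para}, this group consists of real
algebraic integers.  We have not determined whether it contains all of
them.  More generally, one may ask whether valuations give the only
obstructions to a dome over a curve with algebraic coordinates.
Theorems \ref{main} and \ref{para} answer this affirmatively for
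triangles, and for parallelograms with rational squared diagonals.

\end{document}
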